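\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Sim}{\mathrm{Sim}}

\title{Common Bases and Perfectly Secure\\
Non-Interactive Computation from Oblivious Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the finite client--server functions that can be computed
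with perfect security against malicious parties in one round of parallel
oblivious transfers. To each input of the client we attach the vector space
of real functions of the server's input that the output determines. A
protocol exists if and only if the maximal spaces in this family have a
common basis. The criterion is the same with and without abort, and it can
be tested in time polynomial in the truth table. Statistical security is
achievable in this model for every function, but for perfect security the
best previous result was a sufficient condition of \citet{AP19}. For Boolean
functions we show that their condition is necessary once redundant inputs
are removed. In particular, equality on three symbols has no protocol. For
larger outputs we give protocols beyond their condition, including one for
every generalized oblivious transfer and for every function that is linear
in the server's input.
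\end{abstract}

\section{Introduction}

\citet{AP19} asked which client--server functions can be computed with
perfect security from oblivious transfer, and in how many rounds. We settle
the one-round case of their question: \emph{A finite function has a
perfectly secure protocol with a single round of parallel oblivious
transfers if and only if its maximal output spaces have a common basis.}
Here a server holds $x$, a client holds $y$, and only the client learns
$f(x,y)$. The output space of $y$ consists of the real functions of $x$ that
can be evaluated from $f(x,y)$. The result goes beyond earlier work in two
ways: (a) it gives a necessary condition, whereas to our knowledge no such
function was known to be impossible, and (b) it gives protocols for
functions in which different inputs of the client reveal overlapping
information.

In an \emph{oblivious transfer} (OT), the server offers two bits and the
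client receives the one it chooses. \citet{K88} proved that ideal OT
suffices to compute every function with statistical security against
malicious parties. \citet{IKOPS11} obtained efficient protocols for
$\mathrm{NC}^1$ that are \emph{non-interactive}, meaning that all transfers
are made in parallel and nothing else is sent. These protocols catch a
cheating server with high probability, and their simulation has a small
error. \emph{Perfect} security allows no error. Whatever the server does,
there must be one distribution over its legal inputs that reproduces the law
of the client's output exactly, for all $y$ at once.

Much less is known about perfect security. String OT reduces perfectly to
bit OT \citep{BCR86,BCS96}. \citet{IKMOP13} showed that every client--server
function has a perfect protocol if a dealer supplies correlated randomness
tailored to the function. They also showed that this fails when both parties
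receive output, a case studied further by \citet{ANOPP22}. The most general
result for OT is that of \citet{AP19}, who gave non-interactive perfect
protocols for the \emph{full-dimensional} functions of \citet{A14}. When
their client detects cheating, it outputs a random value chosen so that the
outcome lies in the interior of the set of legal behaviors. Full dimension
then ensures that any small error is legal too. It also forces the output
spaces to be linearly independent modulo constants, which excludes a
function as simple as $2$-out-of-$3$ OT.

\paragraph{The Common Basis Obstruction.}
Any statistic of the client's output has an expectation that is a polynomial
in the bits offered by the server. Each input of the client can involve only
certain monomials, so the resulting spaces of polynomials have a common
basis. Security against the server maps each output space into the
corresponding space of polynomials, and security against the client maps it
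back. Correctness makes the composition the identity. We show that the
common basis property passes through such a pair of maps.

\paragraph{Exact Protocols from Sampled Checks.}
Given a common basis, the server describes $x$ by the values of the basis
functions, and the client reads those that lie in its output space. Every
description, legal or not, corresponds to a \emph{signed} distribution over
inputs. The negative mass disappears if we mix in enough of the uniform
distribution, but the mixing weight must be exactly the same for all $y$. We
take it to be a function of the pass rates of some zero-knowledge tests,
which the client can only sample. Drawing an outcome whose law is an exact
function of unknown expectations is the Bernoulli factory problem of
\citet{KO94}, in the many-outcome form of \citet{DHKN17}. We use only its
simplest construction, a product of independent unbiased estimates.

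This protocol requires the client to read one of several overlapping subsets
of a fixed string, a task known as generalized OT. We reduce that task to OT
perfectly. Parity constraints on a graph make the outputs for overlapping
subsets agree exactly in distribution. The interior-point argument of
\citet{AP19} can then be applied inside a subspace, without full dimension.

\paragraph{Organization.}
Section~\ref{sec:basics} defines perfect reductions.
Section~\ref{sec:basis} introduces the common basis property and states the
characterization. Section~\ref{sec:necessity} proves necessity.
Section~\ref{sec:got} solves the generalized OT problem, and
Section~\ref{sec:protocol} uses it to prove sufficiency and derives the
corollaries.

\section{Basics of Perfect Reductions}
\label{sec:basics}

All functions are deterministic and have finite nonempty domains. The first
argument belongs to the server and the second to the client. Parties and
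simulators may sample from any distribution on a finite set, and no
computational assumption is made.

\begin{definition}[\textbf{Perfect Non-Interactive Reduction}]
\label{def:red}
Let $f:X\times Y\to Z$ and $g:\mathcal A\times\mathcal C\to\mathcal O$. In a
non-interactive protocol for $f$ from $g$, the server draws $a$ from a
distribution $\alpha_x$ on $\mathcal A$, and the client independently draws
$c$ from a distribution $\kappa_y$ on $\mathcal C$. The client outputs a
randomized function of $(y,c,g(a,c))$. We write $f\le g$ if some such
protocol has the following properties.
\begin{enumerate}
\item \emph{Correctness:} For all $x,y$, the output is $f(x,y)$ with
probability one.
\item \emph{Security against the server:} For every $a\in\mathcal A$ there
is a distribution $\mu_a$ on $X$ such that, for every $y$, the output of the
honest client against $a$ is distributed as $f(x,y)$ with $x\sim\mu_a$.
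\item \emph{Security against the client:} For every $c\in\mathcal C$ there
are a distribution $\nu_c$ on $Y$ and a randomized map $\Sim_c$ such that,
for every $x$, the value $g(a,c)$ with $a\sim\alpha_x$ is distributed as
$\Sim_c(y',f(x,y'))$ with $y'\sim\nu_c$.
\end{enumerate}
Security \emph{with abort} is the weaker notion in which $\mu_a$ is a
distribution on $X\cup\{\bot\}$, where $f(\bot,y)=\bot\notin Z$.
\end{definition}

This is the usual simulation-based definition of perfect security,
specialized to one call. Neither party learns anything before it moves, so
every malicious strategy is a mixture of fixed choices of $a$ or of $c$. To
prove security against the client, it is enough to find for each $c$ an
input $y$ such that the law of $g(a,c)$ depends on $x$ only through
$f(x,y)$.

Parallel calls to $g$ and $g'$ are one call to the function $g\times g'$
that evaluates both on separate inputs. Let $\OT((a_0,a_1),c)=a_c$ on bits,
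and let $\OT^k$ be the product of $k$ copies. We say that $f$ \emph{reduces
to OT} if $f\le\OT^k$ for some $k$. We need two standard facts.

\begin{lemma}
\label{lem:compose}
If $f\le g$ and $g\le h$, then $f\le h$. If $f\le g$ and $f'\le g'$, then
$f\times f'\le g\times g'$.
\end{lemma}
\begin{proof}
For the first claim, replace the call to $g$ by its protocol. A server input
to $h$ acts as a mixture of server inputs to $g$, each of which acts as a
mixture of inputs to $f$. A client's view of $h$ is simulated from one query
to $g$, whose answer is simulated from one query to $f$. For the second
claim, run the two protocols, and likewise the simulators, with independent
coins.
\end{proof}

\begin{lemma}[\citealp{BCR86,BCS96}]
\label{lem:string}
For every $\ell$, string OT, the function $((w_0,w_1),c)\mapsto w_c$ with
$w_0,w_1\in\F_2^\ell$, reduces to OT.
\end{lemma}
\begin{proof}
For $b=0,1$, the server independently draws $r_b:\F_2^\ell\to\F_2$,
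uniformly subject to $\sum_m r_b(m)\,m=w_b$. It offers $(r_0(m),r_1(m))$ in
a call indexed by $m$. The client makes the same choice in every call and
computes the sum. Any $r_0,r_1$ define a legal server input. For an
arbitrary client, let $M_b$ be the set of calls in which it does not choose
$b$. A vector space is not the union of two proper subspaces, so some $M_b$
spans $\F_2^\ell$. The received bits of that $r_b$ are then uniform,
whatever $w_b$ is.
\end{proof}

\section{The Common Basis Property}
\label{sec:basis}

\begin{definition}[\textbf{Output Spaces}]
The \emph{output space} of $y\in Y$ is
\[
U_y=\{\,x\mapsto\varphi(f(x,y))\ :\ \varphi:Z\to\R\,\}\subseteq\R^X .
\]
An input $y$ is \emph{maximal} if no $U_{y'}$ strictly contains $U_y$. The
set of maximal inputs is $Y^*$. A \emph{common basis} for $f$ is a linearly
independent subset of $\R^X$ that contains a basis of $U_y$ for every
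$y\in Y^*$.
\end{definition}

Note that $U_y\subseteq U_{y'}$ exactly when $f(x,y')$ determines $f(x,y)$.
Inputs that are not maximal will play no role, since a client can always ask
for more and discard the excess.

\begin{theorem}
\label{thm:main}
For every finite function $f:X\times Y\to Z$, the following are equivalent.
\begin{enumerate}
\item[(a)] $f$ has a perfectly secure non-interactive protocol from parallel
calls to OT.
\item[(b)] $f$ has such a protocol that is perfectly secure with abort.
\item[(c)] $f$ has a common basis.
\end{enumerate}
\end{theorem}

Clearly (a) implies (b). The other two implications use the following
criterion, which is a form of the classical description of distributive
families of subspaces (see \citealp[Chapter~1]{PP05}). For nonempty
$A\subseteq Y^*$, put
\[
U_A=\bigcap_{y\in A}U_y,
\qquad
U_A^+=\sum_{A\subsetneq A'\subseteq Y^*}U_{A'},
\]
and fix any subspace $W_A$ with $U_A=U_A^+\oplus W_A$.

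\begin{lemma}
\label{lem:direct}
The function $f$ has a common basis if and only if the sum $\sum_A W_A$ is
direct. In that case the union of any bases of the spaces $W_A$ is a common
basis, and some common basis contains the constant function $\one$.
\end{lemma}
\begin{proof}
Downward induction on $|A|$ gives $U_A=\sum_{A'\supseteq A}W_{A'}$. In
particular $U_y=\sum_{A\ni y}W_A$. So if the sum is direct, any bases of the
$W_A$ together form a common basis. We may include $\one$, since
$\one\in U_{Y^*}=W_{Y^*}$.

Conversely, take a common basis, and call $\{y\in Y^*:u\in U_y\}$ the
\emph{type} of a basis vector $u$. Then $U_A$ is spanned by the basis
vectors whose type contains $A$, and $U_A^+$ by those whose type strictly
contains $A$. Hence $\dim W_A$ is the number of basis vectors of type $A$.
Summing over nonempty $A$ gives
$\sum_A\dim W_A=\dim\sum_{y\in Y^*}U_y=\dim\sum_A W_A$.
\end{proof}

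The criterion involves exponentially many sets $A$, but few of them matter.

\begin{proposition}
\label{prop:decide}
Whether $f$ has a common basis can be decided in time polynomial in the size
of its truth table.
\end{proposition}
\begin{proof}
Identify $Y^*$ with $[m]$. For $0\le i\le m$ and $A\subseteq[i]$, let
\[
d_i(A)=\dim U_A-\dim\Big(U_A\cap\sum\nolimits_{y\in[i]\setminus A}U_y\Big),
\qquad\text{where } U_\emptyset=\R^X .
\]
Suppose a common basis exists, and extend it to a basis of $\R^X$. Then
$d_i(A)$ counts the basis vectors whose type meets $[i]$ in exactly $A$. So
at most $|X|$ sets have $d_i(A)>0$, and $d_{i+1}(A)>0$ implies
$d_i(A\cap[i])>0$. We can therefore list these sets for $i=0,\dots,m$ in
turn, by Gaussian elimination. For $i=m$ and $A\neq\emptyset$, the second
space in the formula is $U_A^+$. This yields all the nonzero spaces $W_A$,
and hence a common basis by Lemma~\ref{lem:direct}.

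On an arbitrary $f$, run this procedure. Reject if a list grows beyond $|X|$
or if the result is not a common basis.
\end{proof}

\section{Necessity of a Common Basis}
\label{sec:necessity}

Fix a protocol for $f$ from $\OT^k$ that is perfectly secure with abort. The
server's input is an array $a=(a_{i,b})$ of bits indexed by
$[k]\times\{0,1\}$. A client who chooses $c\in\{0,1\}^k$ receives
$a[c]=(a_{i,c_i})_{i\in[k]}$.

The definition allows an honest client to learn more than its output, as
long as some other input would have revealed it. For a maximal input this
cannot happen.

\begin{lemma}
\label{lem:private}
If $y\in Y^*$ and $\kappa_y(c)>0$, then the law of $a[c]$ for
$a\sim\alpha_x$ depends on $x$ only through $f(x,y)$.
\end{lemma}
\begin{proof}
Let $y'$ be in the support of $\nu_c$, and suppose $f(x,y')=f(x',y')$. Any
value in the support of $\Sim_c(y',f(x,y'))$ occurs as $a[c]$ with positive
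probability under both $\alpha_x$ and $\alpha_{x'}$. By correctness, a client
with input $y$ and choice $c$ who sees this value must output both $f(x,y)$
and $f(x',y)$ with probability one. So these are equal, and
$U_y\subseteq U_{y'}$.

Maximality gives $U_y=U_{y'}$. Thus $f(x,y)$ determines $f(x,y')$ for every
$y'$ that the simulator may use, and so it determines the law of $a[c]$.
\end{proof}

Let $V$ be the space of all real functions of $a$. The monomials
$a^I=\prod_{(i,b)\in I}a_{i,b}$, for $I\subseteq[k]\times\{0,1\}$, form a
basis of $V$. Say that $y$ \emph{sees} $a^I$ if
$I\subseteq\{(i,c_i):i\in[k]\}$ for some $c$ with $\kappa_y(c)>0$. Let $V_y$
be the span of the monomials that $y$ sees. Define linear maps
$\Phi:V\to\R^X$ and $\Psi:\R^X\to V$ by
\[
(\Phi v)(x)=\E_{a\sim\alpha_x}[v(a)],
\qquad
(\Psi u)(a)=\sum_{x\in X}\mu_a(x)\,u(x).
\]
Neither map depends on $y$.

\begin{lemma}
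\label{lem:retract}
For every $y\in Y^*$ we have $\Phi V_y\subseteq U_y$ and
$\Psi U_y\subseteq V_y$. Moreover, $\Phi\Psi u=u$ for all $u\in U_y$.
\end{lemma}
\begin{proof}
The first inclusion is Lemma~\ref{lem:private}, applied to each monomial
that $y$ sees. Next let $u=\varphi(f(\cdot,y))$, and set $\varphi(\bot)=0$.
By security against the server, $(\Psi u)(a)$ is the expectation of
$\varphi$ on the output of the honest client with input $y$ against $a$.
This is an average, over $c\sim\kappa_y$, of functions of $a[c]$, so it lies
in $V_y$. By correctness, its expectation over $a\sim\alpha_x$ is
$\varphi(f(x,y))=u(x)$.
\end{proof}

\begin{theorem}
\label{thm:necessary}
If $f$ has a non-interactive protocol from $\OT^k$ that is perfectly secure
with abort, then $f$ has a common basis.
\end{theorem}
\begin{proof}
We verify the criterion of Lemma~\ref{lem:direct}. Suppose that
$\sum_A u_A=0$, where the vectors $u_A\in W_A$ are not all zero. Choose $A$
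minimal under inclusion with $u_A\ne0$.

Call the set of inputs in $Y^*$ that see a monomial its \emph{type}. By
Lemma~\ref{lem:retract}, $\Psi u_{A'}$ lies in $V_y$ for every $y\in A'$. So
every monomial occurring in $\Psi u_{A'}$ has a type containing $A'$. If
$A'\ne A$ and $u_{A'}\neq0$, then $A'\not\subseteq A$, and no monomial of
type $A$ occurs in $\Psi u_{A'}$. Since $\sum_{A'}\Psi u_{A'}=0$, no monomial
of type $A$ occurs in $\Psi u_A$ either.

Every monomial in $\Psi u_A$ therefore has some type $A''\supsetneq A$. By
Lemma~\ref{lem:retract}, $\Phi$ maps it into $U_{A''}\subseteq U_A^+$. Hence
$u_A=\Phi\Psi u_A\in U_A^+\cap W_A=\{0\}$, a contradiction.
\end{proof}

\section{The Generalized Oblivious Transfer Problem}
\label{sec:got}

Generalized OT was introduced by \citet{IK97}, and \citet{T11} gave a
construction from secret sharing. The difficulty in our setting is that a
malicious server need not hand out consistent shares.

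\subsection{Problem Definition}

\begin{definition}[\textbf{Generalized OT}]
Let $I$ be a finite set of \emph{items}, each with a finite nonempty
alphabet, and let $\mathcal S$ be a nonempty family of subsets of $I$. In
\emph{generalized OT}, the server inputs any assignment $w=(w_i)_{i\in I}$.
The client inputs $S\in\mathcal S$ and receives $(w_i)_{i\in S}$. In the
special case of \emph{all-but-one OT}, $I=[n]$ with $n\ge2$, every alphabet
is $G=\F_2^\ell$, and the client inputs $j\in[n]$ and receives
$w_{-j}=(w_i)_{i\ne j}$.
\end{definition}

\begin{example}
Take $n=3$ and $\ell=1$. If the server simply offers the three pairs, it can
give $w_1$ different values in the two pairs that contain it. Suppose we
force the law of each bit to be the same in both pairs. This is still not
enough, because each pair could be uniform on $\{01,10\}$, and no three bits
are pairwise different.
\end{example}

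We remove the first problem exactly, using the parity constraints of
\citet{T68}. We then use cut-and-choose to make the second problem small
compared with the probability of detection.

\subsection{All-But-One Transfer}

Let $K=32\,|G|^n$. Consider the multigraph on $[n]$ with $K$ parallel edges
between every two distinct vertices. For an assignment $c=(c_e)$ of bits to
the edges, define in $\F_2$
\[
p_i(c)=[i=1]+\sum_{e\ni i}c_e ,
\]
where brackets denote an indicator. Each edge has two endpoints, so
$\sum_i p_i(c)=1$. Let $C_j$ be the set of $c$ for which $p_i(c)=1$ exactly
when $i=j$. The zero assignment is in $C_1$. Flipping any fixed edge between
$j$ and $j'$ is a bijection from $C_j$ to $C_{j'}$.

A \emph{sheet} $\sigma$ consists of an element $\rho_i\in G$ for each vertex
$i$ and an element $s_{i,e}\in G$ for each incident pair $(i,e)$. Its
\emph{value} in $G^n$ and its \emph{entries} are
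\[
\val(\sigma)_i=[i=1]\rho_i+\sum_{e\ni i}s_{i,e},
\qquad
\sigma(i,e,\beta)=s_{i,e}+\beta\rho_i\quad(\beta\in\F_2).
\]
For every $c$ and $i$ these satisfy
\begin{equation}
\label{eq:sheet}
\sum_{e\ni i}\sigma(i,e,c_e)=\val(\sigma)_i+p_i(c)\,\rho_i .
\end{equation}
Algorithm~\ref{alg:abo} uses string OT and lets $\rho_j$ mask the omitted
item.

\begin{algorithm}[ht]
\caption{All-But-One Transfer}
\label{alg:abo}
\begin{algorithmic}[1]
\State \textbf{input:} $w\in G^n$ for the server and $j\in[n]$ for the client.
\State Independently for each $t\in[K]$, the server draws sheets
$\sigma^{t,0},\sigma^{t,1}$, uniformly subject to
$\val(\sigma^{t,0})+\val(\sigma^{t,1})=w$.
\State For each edge $e$, the server offers two strings. String $\beta$
lists the entries $\sigma^{t,b}(i,e,\beta)$ for all $t$, $b$ and $i\in e$.
\State For each $t\in[K]$, the server offers the two sheets
$\sigma^{t,0},\sigma^{t,1}$.
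\State The client draws, uniformly and independently, an assignment
$c\in C_j$, bits $b_1,\dots,b_K$, an index $t^*\in[K]$, and one \emph{spare}
edge between every two vertices.
\State It chooses $c_e$ for edge $e$ and receives entries $m^{t,b}_{i,e}$.
It chooses $b_t$ for index $t$ and receives $\sigma^{t,b_t}$.
\State It \emph{accepts} if $m^{t,b_t}_{i,e}=\sigma^{t,b_t}(i,e,c_e)$ for all
$t$, all edges $e$ that are not spare, and $i\in e$.
\State It sets
$\hat w_i=\sum_{e\ni i}\big(m^{t^*,0}_{i,e}+m^{t^*,1}_{i,e}\big)$. It outputs
$\hat w_{-j}$ if it accepts, and a uniform element of
$G^{[n]\setminus\{j\}}$ otherwise.
\end{algorithmic}
\end{algorithm}

For the next two lemmas, fix arbitrary strings for the server. Every string
of the right length is a sheet. So the strings offered for index $t$ define
sheets $\sigma^{t,0},\sigma^{t,1}$ and a \emph{claimed input}
$w^t=\val(\sigma^{t,0})+\val(\sigma^{t,1})$. The strings on the edges need
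not agree with these sheets. Let $\Acc$ be the event that the client
accepts, and let $\Pr_j$ refer to the honest client with input $j$.

\begin{lemma}
\label{lem:nosignal}
For $j\ne j'$, the joint law of the indicator of $\Acc$, the index $t^*$ and
the values $(\hat w_i)_{i\notin\{j,j'\}}$ is the same under $\Pr_j$ and
$\Pr_{j'}$.
\end{lemma}
\begin{proof}
Flip $c$ on the spare edge between $j$ and $j'$. This is a
measure-preserving bijection between the coins of the two clients. The
acceptance test ignores that edge, and the edge meets no other vertex.
\end{proof}

In particular, the rejection probability $\delta=1-\Pr_j[\Acc]$ does not
depend on $j$.

\begin{lemma}
\label{lem:harm}
For every $j$, we have
$\Pr_j\big[\Acc\text{ and }\hat w_{-j}\ne w^{t^*}_{-j}\big]\le16\,\delta/K$.
\end{lemma}
\begin{proof}
Condition on $c$. Call $t$ \emph{bad} if
$m^{t,b}_{i,e}\ne\sigma^{t,b}(i,e,c_e)$ for some $(b,i,e)$, and fix one such
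witness for each bad $t$. Let $q$ be the number of bad indices. If $t^*$ is
not bad, then $\hat w_{-j}=w^{t^*}_{-j}$ by \eqref{eq:sheet}. So the event in
question has conditional probability zero when $q=0$.

Suppose $q\ge1$. The client rejects whenever the witness $(b,i,e)$ of some
bad $t$ has $b=b_t$ and $e$ not spare. Each edge is spare with probability
$1/K$, so the conditional probability of rejection is at least
$(1-1/K)/2\ge1/4$.

By Markov's inequality, with probability at least $1-2/K$ fewer than $q/2$
witnesses have a spare edge. Given such a choice of spare edges, the client
accepts with probability at most $2^{-q/2}$. Since $t^*$ is independent of
acceptance, the event has conditional probability at most
\[
\frac qK\Big(\frac2K+2^{-q/2}\Big)\le\frac4K ,
\]
where we used $q\le K$ and $q\,2^{-q/2}\le2$. Thus for every $c$ the event is
at most $16/K$ times as likely as rejection. Now average over $c$.
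\end{proof}

Consistent marginals always come from a signed measure (see
\citealp{AB11}). We need a quantitative version of this fact.

\begin{lemma}
\label{lem:glue}
For $j\in[n]$, let $\Delta_j$ be a signed measure on $G^{[n]\setminus\{j\}}$
with $\|\Delta_j\|_1\le\eta$. Suppose that $\Delta_j$ and $\Delta_{j'}$ have
the same marginal on $[n]\setminus\{j,j'\}$ for all $j\neq j'$. Then some
signed measure $\Delta$ on $G^n$ has all the $\Delta_j$ as marginals and
satisfies $|\Delta(w)|\le\eta$ for every $w$.
\end{lemma}
\begin{proof}
Let $\chi$ range over the $\pm1$-valued characters of $G^n$. If $\chi$ does
not depend on coordinate $j$, put
$\widehat\Delta(\chi)=\sum_v\Delta_j(v)\chi(v)$. By consistency, the choice
of such a $j$ does not matter. If $\chi$ depends on every coordinate, put
$\widehat\Delta(\chi)=0$. Let
$\Delta=|G|^{-n}\sum_\chi\widehat\Delta(\chi)\chi$. Its marginal on
$[n]\setminus\{j\}$ has the same Fourier coefficients as $\Delta_j$. The
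bound follows from $|\widehat\Delta(\chi)|\le\eta$.
\end{proof}

\begin{theorem}
\label{thm:abo}
All-but-one OT reduces to OT.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:compose} and~\ref{lem:string}, it suffices to analyze
Algorithm~\ref{alg:abo} with ideal string OT. Correctness follows from
\eqref{eq:sheet}.

Consider a client with arbitrary choices $c$ and $b_1,\dots,b_K$. Since
$\sum_ip_i(c)=1$, there is a $j$ with $p_j(c)=1$. Fix $t$. The opened sheet
$\sigma^{t,b_t}$ is uniform and determines its own entries. Given it, the
other sheet $\sigma$ is uniform subject to having value
$v=w+\val(\sigma^{t,b_t})$. The parts of $\sigma$ at different vertices are
independent, and the law of the part at $i$ depends only on $v_i$. At vertex
$j$, the element $\rho_j$ is uniform. Given $\rho_j$, the received entries
$(\sigma(j,e,c_e))_{e\ni j}$ are uniform subject to summing to $v_j+\rho_j$.
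They are therefore uniform, whatever $v_j$ is. Different indices $t$ are
independent, so the law of the whole view depends only on $w_{-j}$.

Now consider a server with arbitrary strings, and define
\[
\Delta_j(v)=\Pr\nolimits_j[\Acc,\ \hat w_{-j}=v]
-\Pr\nolimits_j[\Acc,\ w^{t^*}_{-j}=v].
\]
These measures have consistent marginals by Lemma~\ref{lem:nosignal}. By
Lemma~\ref{lem:harm}, $\|\Delta_j\|_1\le32\,\delta/K=\delta|G|^{-n}$. Take
$\Delta$ from Lemma~\ref{lem:glue}, and set
\[
\mu(w)=\Pr\nolimits_j[\Acc,\ w^{t^*}=w]+\delta|G|^{-n}+\Delta(w).
\]
This does not depend on $j$, again by Lemma~\ref{lem:nosignal}, and it is
nonnegative. Its marginal on $[n]\setminus\{j\}$ gives $v$ the mass
$\Pr_j[\Acc,\ \hat w_{-j}=v]+\delta|G|^{1-n}$, which is the probability that
the client outputs $v$. So $\mu$ is the required distribution.
\end{proof}

\subsection{Arbitrary Families}

\begin{theorem}
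\label{thm:got}
Every generalized OT reduces to OT.
\end{theorem}
\begin{proof}
We may assume that all alphabets equal $G=\F_2^\ell$. Indeed, fix a
surjection from $G$ onto each alphabet. The server sends a fixed preimage of
each symbol, and the client applies the surjections. We may also discard
items that lie in no member of $\mathcal S$. If then $I\in\mathcal S$, the
server offers $w$ twice in one string OT and the client takes the first
copy.

Otherwise, call $N\subseteq I$ \emph{forbidden} if no member of $\mathcal S$
contains it. Forbidden sets have at least two elements, and $I$ is
forbidden. The server splits each item into uniform additive shares,
$w_i=\sum_{N\ni i}w_i^N$, with one share for each forbidden set containing
$i$. For each forbidden $N$, it offers $(w_i^N)_{i\in N}$ in an all-but-one
OT. A client with input $S$ omits an element of $N\setminus S$. It thus
obtains all shares of every item in $S$, and adds them.

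Any shares define a legal server input by summation. For an arbitrary
client, let $S'$ be the set of items it never omits. Some element of every
forbidden set is omitted, so $S'$ is not forbidden and lies in some
$S\in\mathcal S$. The received shares of an item outside $S'$ are uniform.
So the law of the view depends only on $(w_i)_{i\in S}$.
Theorem~\ref{thm:abo} and Lemma~\ref{lem:compose} complete the proof.
\end{proof}

\section{A Perfect Protocol from a Common Basis}
\label{sec:protocol}

Suppose that $f$ has a common basis. We reduce $f$ to a generalized OT. A
client with input $y$ can use a maximal $y'$ with $U_y\subseteq U_{y'}$ and
compute $f(x,y)$ from $f(x,y')$. This reduces $f$ to its restriction to
$X\times Y^*$, so we assume that $Y=Y^*$.

\subsection{Signed Inputs}

By Lemma~\ref{lem:direct}, there is a common basis $\{\one\}\cup B$ with
$\one\notin B$. Let $B_y=B\cap U_y$, so that $\{\one\}\cup B_y$ is a basis of
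$U_y$. We also introduce an extra index $*$, and put $B_*=B$.

We encode the values of the basis functions in the cyclic group $H$ of order
$|X|$. For $u\in B$, fix a surjection $\lambda_u:H\to u(X)$ and one preimage
of each value. Let $h_u(x)$ be the chosen preimage of $u(x)$, and let
$h(x)=(h_u(x))_{u\in B}\in H^B$. For $w\in H^B$ and $J\in Y\cup\{*\}$, write
$w_J$ for the restriction of $w$ to $B_J$, and put
\[
R_J=\{h(x)_J:x\in X\}.
\]
Note that $h(x)_y$ is determined by $f(x,y)$.

By linear independence, for each $w\in H^B$ we can fix a signed measure
$\theta_w$ on $X$ with
\[
\sum_x\theta_w(x)=1,
\qquad
\sum_x\theta_w(x)\,u(x)=\lambda_u(w_u)\quad\text{for all }u\in B .
\]
When $w\in R_*$, we take $\theta_w$ to be the point mass at some $x$ with
$h(x)=w$. Let $M=\max_w\|\theta_w\|_1$, and let $\pi$ be the uniform
distribution on $X$. For a signed measure $\theta$ on $X$, let $\theta^y$ be
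its image under $f(\cdot,y)$.

\begin{lemma}
\label{lem:signed}
The signed measure $\theta_w^y$ depends on $w$ only through $w_y$. If
$w_y=h(x)_y$, it is the point mass at $f(x,y)$.
\end{lemma}
\begin{proof}
The number $\theta_w^y(z)$ is the integral against $\theta_w$ of the
indicator of $\{x':f(x',y)=z\}$. This indicator lies in $U_y$, so it is a
linear combination of $\one$ and $B_y$. The integrals of these functions are
determined by $w_y$. If $w_y=h(x)_y$, they equal the values of the functions
at $x$.
\end{proof}

\subsection{Zero-Knowledge Certificates}

The server splits $w=h(x)$ as $d+r$ and certifies that $w_J\in R_J$ for each
$J$. We combine a shuffled list of the legal values with the equality test
for split values attributed to Bennett and Rudich (see \citealp{K92}).

A \emph{certificate} for $J\in Y\cup\{*\}$ consists of two lists $L,L'$, each
of $|R_J|$ elements of $H^{B_J}$, and a \emph{pointer}
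$(i,e)\in[|R_J|]\times H^{B_J}$. It has three \emph{tests}:
\[
\text{(1)}\ \ L_k+L'_k\in R_J\text{ for all }k;
\qquad
\text{(2)}\ \ d_J=L_i+e;
\qquad
\text{(3)}\ \ r_J=L'_i-e .
\]
A \emph{block} consists of $d,r\in H^B$ and one certificate for each $J$. Its
items are the coordinates of $d$ and $r$, the lists, and the pointers.
Test~(1) reads $L$ and $L'$. Test~(2) reads $d_J$, $L$ and the pointer.
Test~(3) reads $r_J$, $L'$ and the pointer. A block has $Q=3(|Y|+1)$ tests in
all. For any block, adding (2) and (3) shows that
\begin{equation}
\label{eq:sound}
(d+r)_J\notin R_J\quad\Longrightarrow\quad\text{some test for $J$ fails.}
\end{equation}

An \emph{honest block} for $x$ is drawn as follows. Choose $d$ uniformly, and
put $r=h(x)-d$. Independently for each $J$, choose a uniform ordering
$\omega$ of $R_J$ and a uniform list $L$, and put $L'=\omega-L$. Let $i$ be
the position of $h(x)_J$ in $\omega$, and let $e=d_J-L_i$. Every test then
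passes.

For $y\in Y$ and a test $\tau$ of a certificate $J\ne y$, let $S(y,\tau)$ be
the set consisting of the items $d_y$ and $r_y$, the entire certificate for
$y$, and the items that $\tau$ reads.

\begin{lemma}
\label{lem:zk}
In an honest block, the joint law of the items in $S(y,\tau)$ depends on $x$
only through $f(x,y)$.
\end{lemma}
\begin{proof}
We sample these items knowing only $h(x)_y$. Let $L,L',(i,e)$ be the
certificate to which $\tau$ belongs.
\begin{itemize}
\item For test~(1), the law of $(d,L,L')$ does not depend on $x$. Sample it,
and put $r_y=h(x)_y-d_y$.
\item For test~(2), the variables $d,L,i$ are independent and uniform. Sample
them, and put $e=d_J-L_i$ and $r_y=h(x)_y-d_y$.
\item For test~(3), the variables $r,L',i$ are independent and uniform.
Sample them, and put $e=L'_i-r_J$ and $d_y=h(x)_y-r_y$.
\end{itemize}
In each case the certificate for $y$ is then generated from $h(x)_y$, $d_y$
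and fresh coins.
\end{proof}

\subsection{The Exact Output Rule}

Let $T=\lceil QM|X|\rceil$. Algorithm~\ref{alg:main} makes one call to a
generalized OT on the items of $T$ blocks. Its allowed sets are those that,
for a single $y$, select some set $S(y,\tau_t)$ in each block $t$. The client
evaluates all tests of its own certificate and samples one of the others.

\begin{algorithm}[ht]
\caption{The Common Basis Protocol}
\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{input:} $x\in X$ for the server and $y\in Y$ for the client.
\State The server offers $T$ independent honest blocks for $x$. Write
$w^t=d^t+r^t$ for block $t$.
\State Independently for each $t$, the client draws $\tau_t$ uniformly from
the $Q-3$ tests that do not belong to $y$. It reads $S(y,\tau_t)$ in block
$t$.
\State Let $k_t\in\{0,1,2,3\}$ be the number of tests for $y$ that pass in
block $t$. The client computes
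\[
\hat s_t=\frac{k_t+(Q-3)\,[\tau_t\text{ passes}]}{Q},
\qquad
\hat P=\prod_{t=1}^T\hat s_t .
\]
\State The client outputs a sample from
\[
\hat\mu=\frac{\hat P}{T}\sum_{t=1}^T\theta^y_{w^t}+(1-\hat P)\,\pi^y .
\]
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:sufficient}
Algorithm~\ref{alg:main} is a perfect non-interactive reduction of $f$ to a
generalized OT.
\end{theorem}

\begin{proof}
We first bound the negative mass in a mixture of the above form. We apply
the bound twice: to the client's own view, to show that the last line of the
algorithm is well defined, and to the expectation over that view, to
construct the simulator.

\medskip\noindent\emph{Step I: the uniform part covers the negative mass.}
Let $s_1,\dots,s_T\in[0,1]$ have product $P$, and suppose that at least $q$
of them are at most $1-1/Q$. Then $P\le(1-1/Q)^q\le1/(1+q/Q)$, which gives
$qP\le Q(1-P)$. By the choice of $T$,
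\begin{equation}
\label{eq:room}
\frac PT\,qM\ \le\ \frac{1-P}{|X|}.
\end{equation}

\medskip\noindent\emph{Step II: the output rule is a probability
distribution.} Consider arbitrary blocks and arbitrary choices $\tau_t$. The
client knows $w^t_y$, so it can compute $\hat\mu$ by Lemma~\ref{lem:signed}.
The measure $\hat\mu$ has total mass one and is supported on $f(X,y)$.

Let $q$ be the number of blocks with $w^t_y\notin R_y$. In each such block
$k_t\le2$ by \eqref{eq:sound}, so $\hat s_t\le1-1/Q$. These blocks satisfy
$\theta^y_{w^t}(z)\ge-M$ for all $z$. In every other block,
$\theta^y_{w^t}$ is a point mass by Lemma~\ref{lem:signed}. Finally,
$\pi^y(z)\ge1/|X|$ for $z\in f(X,y)$. So \eqref{eq:room}, applied to the
numbers $\hat s_t$, shows that $\hat\mu\ge0$.

\medskip\noindent\emph{Step III: security against the server.} Fix arbitrary
blocks. Let $s_t$ be the fraction of all $Q$ tests that pass in block $t$,
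and let $P=\prod_ts_t$. These numbers do not depend on $y$. For every $y$,
the estimates $\hat s_t$ are independent and $\E[\hat s_t]=s_t$. Hence
$\E[\hat P]=P$. The vectors $w^t$ are fixed, so the client's output has law
$\E[\hat\mu]=\mu^y$, where
\[
\mu=\frac PT\sum_{t=1}^T\theta_{w^t}+(1-P)\,\pi .
\]
The measure $\mu$ does not depend on $y$ and has total mass one.

Now let $q$ be the number of blocks with $w^t\notin R_*$. Each has
$s_t\le1-1/Q$ by \eqref{eq:sound}, and $\theta_{w^t}(x)\ge-M$ for all $x$. In
every other block, $\theta_{w^t}$ is a point mass. So \eqref{eq:room} shows
that $\mu\ge0$, and $\mu$ is the required distribution on $X$.

\medskip\noindent\emph{Step IV: correctness and security against the client.}
With an honest server, $\hat P=1$ and $w^t=h(x)$ for all $t$. The output is
then $f(x,y)$ by Lemma~\ref{lem:signed}. An arbitrary client must choose an
allowed set, which is given by some $y$ and $\tau_1,\dots,\tau_T$. The blocks
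are independent, so by Lemma~\ref{lem:zk} the law of its view depends on $x$
only through $f(x,y)$.
\end{proof}

\subsection{The End-to-End Characterization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement (a) implies (b) by definition, and (b) implies (c) by
Theorem~\ref{thm:necessary}. If (c) holds, then $f$ reduces to a generalized
OT by Theorem~\ref{thm:sufficient}, and that function reduces to OT by
Theorem~\ref{thm:got}. Lemma~\ref{lem:compose} gives (a).
\end{proof}

For Boolean functions the criterion becomes a rank condition. Regard the
columns $f(\cdot,y)$ of the truth table as vectors in $\R^X$. Sufficiency in
the next corollary is the theorem of \citet{AP19}; necessity is new.

\begin{corollary}[Boolean functions]
\label{cor:boolean}
Let $f:X\times Y\to\{0,1\}$. Delete the constant columns, and keep one column
from each class of equal or complementary columns. Then $f$ reduces to OT if
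and only if the remaining columns, together with $\one$, are linearly
independent over $\R$. In particular, equality on $n\ge3$ symbols has no
perfectly secure non-interactive protocol from OT, even with abort.
\end{corollary}
\begin{proof}
Suppose $m$ columns remain. Both conditions hold if $m\le1$, so let $m\ge2$.
The maximal output spaces are $m$ distinct planes, each spanned by $\one$ and
one column. Any two of them meet in the constants. A common basis must
therefore contain a constant function and a different further vector from
each plane. So one exists exactly when the planes span a space of dimension
$m+1$. For equality on $n\ge3$ symbols, all $n$ columns remain, and they sum
to $\one$.
\end{proof}

With larger outputs, the output spaces may overlap in more than the
constants. The next corollary covers, for example, the function in which the
server holds a vector over a finite field and the client applies a matrix
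from any prescribed family.

\begin{corollary}[Linear functions]
\label{cor:linear}
If $X$ and $Z$ are finite abelian groups and $f(\cdot,y)$ is a homomorphism
for every $y$, then $f$ reduces to OT.
\end{corollary}
\begin{proof}
The complexification of $U_y$ is spanned by the characters of $X$ that are
trivial on the kernel of $f(\cdot,y)$. So the characters form a common basis
over $\mathbb C$. Lemma~\ref{lem:direct} holds over $\mathbb C$ with the same
proof. Complexification preserves sums, intersections and dimensions, so the
sum $\sum_AW_A$ is direct over $\R$ as well.
\end{proof}

\section{Summary and Future Directions}

One round of parallel oblivious transfers computes every finite
client--server function with statistical security. With perfect security, it
computes exactly the functions that have a common basis. Allowing the server
to abort does not enlarge this class, and membership can be decided in
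polynomial time. The result has the following limits.

\begin{itemize}
\item \emph{One round.} The proof of Theorem~\ref{thm:necessary} uses the
fact that the client's choices do not depend on anything it has received. It
says nothing about protocols with more rounds.

\item \emph{Deterministic functions.} The sufficient condition of
\citet{AP19} also applies to randomized functionalities, which
Theorem~\ref{thm:main} does not treat.

\item \emph{Size.} Our protocols establish feasibility only. The number of
transfers is finite, but it is far from polynomial in the truth table.
\end{itemize}

Several questions remain. Does a common basis criterion also govern
randomized functionalities? How many bit transfers are needed for perfect
non-interactive $k$-out-of-$n$ OT? Finally, since OT is not complete for
perfect non-interactive reductions, is any finite function complete? Equality
on three symbols is a natural first candidate.

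\begin{thebibliography}{99}

\bibitem[Abramsky and Brandenburger(2011)]{AB11}
Samson Abramsky and Adam Brandenburger.
\newblock The sheaf-theoretic structure of non-locality and contextuality.
\newblock \emph{New Journal of Physics}, 13:113036, 2011.

\bibitem[Alon and Paskin-Cherniavsky(2019)]{AP19}
Bar Alon and Anat Paskin-Cherniavsky.
\newblock On perfectly secure 2PC in the OT-hybrid model.
\newblock In \emph{Theory of Cryptography Conference (TCC)}, 2019.
\newblock Cryptology ePrint Archive, Paper 2018/308.

\bibitem[Alon et~al.(2022)]{ANOPP22}
Bar Alon, Olga Nissenbaum, Eran Omri, Anat Paskin-Cherniavsky, and Arpita
Patra.
\newblock On perfectly secure two-party computation for symmetric
functionalities with correlated randomness.
\newblock In \emph{Theory of Cryptography Conference (TCC)}, 2022.

\bibitem[Asharov(2014)]{A14}
Gilad Asharov.
\newblock Towards characterizing complete fairness in secure two-party
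computation.
\newblock In \emph{Theory of Cryptography Conference (TCC)}, 2014.

\bibitem[Brassard et~al.(1986)]{BCR86}
Gilles Brassard, Claude Cr\'epeau, and Jean-Marc Robert.
\newblock Information theoretic reductions among disclosure problems.
\newblock In \emph{IEEE Symposium on Foundations of Computer Science (FOCS)},
1986.

\bibitem[Brassard et~al.(1996)]{BCS96}
Gilles Brassard, Claude Cr\'epeau, and Mikl\'os S\'antha.
\newblock Oblivious transfers and intersecting codes.
\newblock \emph{IEEE Transactions on Information Theory}, 42(6), 1996.

\bibitem[Dughmi et~al.(2017)]{DHKN17}
Shaddin Dughmi, Jason Hartline, Robert Kleinberg, and Rad Niazadeh.
\newblock Bernoulli factories and black-box reductions in mechanism design.
\newblock In \emph{ACM Symposium on Theory of Computing (STOC)}, 2017.

\bibitem[Ishai and Kushilevitz(1997)]{IK97}
Yuval Ishai and Eyal Kushilevitz.
\newblock Private simultaneous messages protocols with applications.
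\newblock In \emph{Israel Symposium on Theory of Computing and Systems}, 1997.

\bibitem[Ishai et~al.(2011)]{IKOPS11}
Yuval Ishai, Eyal Kushilevitz, Rafail Ostrovsky, Manoj Prabhakaran, and Amit
Sahai.
\newblock Efficient non-interactive secure computation.
\newblock In \emph{EUROCRYPT}, 2011.

\bibitem[Ishai et~al.(2013)]{IKMOP13}
Yuval Ishai, Eyal Kushilevitz, Sigurd Meldgaard, Claudio Orlandi, and Anat
Paskin-Cherniavsky.
\newblock On the power of correlated randomness in secure computation.
\newblock In \emph{Theory of Cryptography Conference (TCC)}, 2013.

\bibitem[Keane and O'Brien(1994)]{KO94}
M.~S. Keane and George~L. O'Brien.
\newblock A Bernoulli factory.
\newblock \emph{ACM Transactions on Modeling and Computer Simulation},
4(2):213--219, 1994.

\bibitem[Kilian(1988)]{K88}
Joe Kilian.
\newblock Founding cryptography on oblivious transfer.
\newblock In \emph{ACM Symposium on Theory of Computing (STOC)}, 1988.

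\bibitem[Kilian(1992)]{K92}
Joe Kilian.
\newblock A note on efficient zero-knowledge proofs and arguments.
\newblock In \emph{ACM Symposium on Theory of Computing (STOC)}, 1992.

\bibitem[Polishchuk and Positselski(2005)]{PP05}
Alexander Polishchuk and Leonid Positselski.
\newblock \emph{Quadratic Algebras}.
\newblock American Mathematical Society, 2005.

\bibitem[Tassa(2011)]{T11}
Tamir Tassa.
\newblock Generalized oblivious transfer by secret sharing.
\newblock \emph{Designs, Codes and Cryptography}, 58(1), 2011.

\bibitem[Tseitin(1968)]{T68}
G.~S. Tseitin.
\newblock On the complexity of derivation in propositional calculus.
\newblock In \emph{Studies in Constructive Mathematics and Mathematical
Logic, Part II}, 1968.

\end{thebibliography}
\end{document}
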